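\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\Spec{\operatorname{Spec}}

\begin{document}
\title[Failure of the Lê--Ramanujam theorem]{The failure of the Lê--Ramanujam theorem for general isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S15; Secondary 32S30, 14B05, 03D35}
\keywords{Isolated singularity, topological triviality, vanishing cycles, undecidability}

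\begin{abstract}
We show that the Lê--Ramanujam theorem does not extend to arbitrary isolated singularities. In every dimension $d\ge3$ there is a family of rational isolated singularities, singular only along a section and with contractible nearby fibre, whose topological type changes. In high dimension there are also Gorenstein counterexamples, and smoothable ones in which the integral homology of the Milnor fibre is constant. No computable invariant can repair the theorem: in every dimension $d\ge 3$, topological triviality of families of normal isolated singularities is undecidable, even when the nearby fibre is contractible.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Lê and Ramanujam \cite{LR}, one integer controls the topology of a family of isolated hypersurface singularities of dimension $d\ne2$. If the Milnor number is constant, then so is the topological type, and the family is even topologically trivial \cite{Ti,Ki}. Parameswaran \cite{Pa} extended the theorem to isolated complete intersection singularities (ICIS), and the case of surfaces in $\C^3$ is settled in the recent preprint \cite{OA}. For reduced curves no assumption on the equations is needed. Buchweitz and Greuel \cite{BG} proved that a good family of curves, that is, one which is singular only along a section, is topologically trivial exactly when its nearby fibre is contractible.

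In higher dimension, the known extensions assume that Milnor fibres are simply connected, or more. This is so for the theorem of Jiang and Tib\u ar \cite{JT} on functions on singular spaces. It is also so for the theorem of Nuño-Ballesteros, Oréfice-Okamoto and Tomazella \cite{NOT}. They proved that a good family of isolated determinantal singularities of dimension $d\neq 2$ has constant topological type if its smoothings are bouquets of $d$-spheres and its vanishing Euler characteristic is constant. A key step is again that the nearby fibre is contractible.

Contractibility of the nearby fibre makes sense for any family, and for good families of ICIS it is the $\mu$-constant condition. So there are two questions. Does it imply topological triviality for every good family of normal isolated singularities? If not, does some other algebraic condition characterize topological triviality, as polar multiplicities characterize the Whitney conditions \cite{Te}? The first is the local form, for isolated singularities, of a question of Fernández de Bobadilla and Kollár \cite[Question 2]{FK}. The related counterexamples that we know concern real singularities \cite{Ki} or non-isolated ones \cite{FB,CK}; see also \cite{CKSW}.

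Here we answer both questions in the negative. For the first, we construct good families with contractible nearby fibre which are not topologically trivial, and whose members are:
\begin{enumerate}
\item rational singularities of any given dimension $d\ge3$ (Theorem \ref{main}). For $d=3$, the fundamental group of the link changes from $\Z^2\rtimes\Z/6$ to $\Z/6$;
\item Gorenstein singularities of dimension $42$ (Theorem \ref{gor});
\item simultaneously smoothable rational singularities of any large dimension, with Milnor fibres of constant integral homology (Theorem \ref{smooth}). Here the change of topology can be made invisible to all finite coverings and all local systems of finite rank.
\end{enumerate}

For the second, we prove that for each $d\ge3$ no algorithm decides whether a good family of normal $d$-dimensional singularities with contractible nearby fibre, given by equations over $\Q$, is topologically trivial (Corollary \ref{undec}). What remains true in general is a homotopical criterion (Theorem \ref{crit}).

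Two ideas come from earlier work. Corrêa and Kollár \cite{CK} killed the vanishing homology of a cusp by an automorphism of order six, in a projective family whose special fibre is singular along an elliptic curve. We use an automorphism of order six that has fixed points, and obtain isolated singularities. The realization of groups by configurations of planes, which are then contracted to a point, is due to Kapovich and Kollár \cite{KK,Ko}, following Simpson.

\section{Families of isolated singularities}

A \emph{family} is a germ $(\cX,0)\subset(\C^N\times\C,0)$ which contains $T=\{0\}\times\C$, is flat over the last coordinate $t$, and has normal fibres of dimension $d\ge3$. We take a representative in $B_\epsilon\times D$, where $B_\epsilon$ is a closed Milnor ball of the special fibre and $D$ is a much smaller closed disc. Its fibres are denoted by $X_t$, and for $t\ne0$ we call $X_t$ the \emph{nearby fibre}. The family is:
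\begin{enumerate}
\item \emph{good} if $\cX- T$ is smooth over $D$;
\item \emph{topologically trivial} if there is a germ of homeomorphism $(\cX,T)\to(X_0\times\C,\{0\}\times\C)$ which commutes with $t$.
\end{enumerate}
A trivialization of $\cX$ preserves $T$ automatically unless the link of $(X_0,0)$ is a homotopy sphere.

Assume that the family is good, and let $L_t$ be the link of $(X_t,0)$. Fix $t\neq0$ and remove from $X_t$ an open Milnor ball of $(X_t,0)$. What is left is a cobordism $W$ from $L_t$ to $\partial X_t\cong L_0$, and $X_t\simeq W/L_t$. Since $\|x\|^2$ is strictly plurisubharmonic, $W$ is built on $L_0$ with handles of index at least $d$. Hence
\begin{equation}\label{outer}
\pi_i(L_0)\cong\pi_i(W)\quad\text{for } i\le d-2 .
\end{equation}

A \emph{simultaneous smoothing} is a flat deformation with parameters $(\tau,t)$ which restricts to $\cX$ for $\tau=0$ and has smooth fibres for $\tau\ne0$. It gives Milnor fibres $F_t$ of the germs $(X_t,0)$, with $F_0=F_t\cup W$. Thus $H_*(F_0,F_t)=\tilde H_*(X_t)$. Homology has integer coefficients throughout.

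We will use the following \emph{sandwich argument}. If $A_1\subset A_2\subset A_3\subset A_4$, and both $A_1\subset A_3$ and $A_2\subset A_4$ are homotopy equivalences, then all these inclusions are. It shows that the homotopy type of a link is a topological invariant of the germ. It also shows that nearby fibres may be computed with any subanalytic fundamental system of neighbourhoods (compare \cite{Du}).

Our families come with a \emph{modification}. This is a proper map $\rho:\cY\to\cX$ which is an isomorphism over $\cX-T$ and satisfies $\rho_*\O_\cY=\O_\cX$. We put $\cZ=\rho^{-1}(T)$ and write $Y_t$, $Z_t$ for the fibres. The first lemma will be used to check that the fibres $X_t$ are normal.

\begin{lem}\label{base}
Let $\rho:\cY\to\cX$ be proper, with $\rho_*\O_\cY=\O_\cX$ and $R^i\rho_*\O_\cY=0$ for $i>0$. Let $\varphi$ be a function on $\cX$ which is a non-zero-divisor on $\cY$. Then the induced map between the zero schemes of $\varphi$ has the same two properties. In particular, if the zero scheme in $\cY$ is normal, or has rational singularities, the same is true of the zero scheme in $\cX$.
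\end{lem}

\begin{proof}
Apply $R\rho_*$ to $0\to\O_\cY\to\O_\cY\to\O_\cY/(\varphi)\to0$.
\end{proof}

We say that a modification \emph{concentrates} the family at $o\in Z_0$ if, for some Whitney stratification of $(\cY,\cZ)$, the function $t$ is a stratified submersion at every point of $Z_0-\{o\}$. This holds, for instance, if $(\cY,\cZ)$ is locally analytically trivial over $D$ at these points. Let $M$ be the Milnor fibre of $t:(\cY,o)\to(\C,0)$, and put
$$M'=M\cap\cZ,\qquad M^\circ=M-M',\qquad N^\circ=N-M',$$
where $N$ is a regular neighbourhood of $M'$ in $M$. There is a natural map $N^\circ\to L_t$, up to homotopy.

\begin{lem}\label{local}
If a good family is concentrated at $o$, then $W$ is homotopy equivalent, relative to $L_t$, to the homotopy pushout of $L_t\leftarrow N^\circ\to M^\circ$. In particular, $X_t\simeq M/M'$.
\end{lem}

\begin{proof}
Let $r$ be the pull-back of $\|x\|$ to $\cY$. Take a small Milnor ball $B$ at $o$. Then take $\delta>0$ so small that $r$ has no critical value in $(0,\delta]$ on the strata of $Y_0$ or of $Y_0\cap\partial B$. The sets $\Omega=B\cup\{r\le\delta\}$ give a fundamental system of neighbourhoods of $Z_0$. So for $|t|\ll\delta$ we have $\Omega_t-Z_t\simeq X_t-\{0\}\simeq W$, compatibly with $L_t$.

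Let $R$ be the part of $\{r\le\delta\}$ outside the interior of $B$. By Thom's first isotopy lemma, $R$ is trivial over a small disc, together with its intersections with $\cZ$ and $\partial B$. The fibre $R_0$ is a regular neighbourhood of $R_0\cap\cZ$, compatible with $\partial B$, so the same is true of $R_t$. Hence $\Omega_t-Z_t$ is, up to homotopy, the union of $M^\circ$ and a deleted regular neighbourhood of $Z_t$. The latter is homotopy equivalent to $L_t$ and meets $M^\circ$ in $N^\circ$. Finally, $W/L_t\simeq M^\circ/N^\circ\simeq M/M'$.
\end{proof}

The next theorem is the part of the Lê--Ramanujam theorem that holds for all families. The method of proof is that of King \cite{Ki} and of the bundle theorem of Kirby and Siebenmann \cite[Essay II]{KS}.

\begin{thm}\label{crit}
A good family of dimension $d\ge3$ is topologically trivial if and only if the inclusion $L_t\subset W$ is a homotopy equivalence.
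\end{thm}

\begin{proof}
Put $U=\cX-T$. Suppose that there is a trivialization, and let $V(\delta)\subset U$ correspond to $(X_0\cap B_\delta-\{0\})\times D$. The inclusions among the fibres $V(\delta)_t$ are homotopy equivalences. So are the inclusions among the sets $U_t\cap B_\delta$, both for fixed radii and small $t$, and for fixed $t$ and small radii. Two applications of the sandwich argument show that $L_t\subset U_t$ is a homotopy equivalence.

Conversely, suppose that $L_t\subset W$ is a homotopy equivalence. By \eqref{outer} and Poincaré duality over $\Z[\pi_1(W)]$, the manifold $W$ is an $h$-cobordism, of dimension at least $6$. It is therefore invertible, and $U_t$ is diffeomorphic to $L_0\times[0,\infty)$ by \cite{St}. The same holds for $U_0$. Moreover, $U$ is a smooth bundle over $D-\{0\}$, since the Whitney conditions hold along $T-\{0\}$.

Call a compact submanifold $A\subset U$ a \emph{collar} if it is a smooth bundle over $D$ and each $A_t$ is a closed collar of $\partial U_t$. We claim that any collar $A$ and any compact set $Q\subset U$ lie in a larger collar.

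Suppose that over a disc $\Delta\subset D$ there is a collar $A'$ which contains $A\cup Q$ in its interior. By the uniqueness of collars, the region between $A$ and $A'$ is diffeomorphic to $L_0\times[0,1]\times\Delta$ over $\Delta$. With a cut-off function on $\Delta$, we can enlarge $A$ so that it equals $A'$ over any given smaller disc. Over a small disc centred at $0$ we may take $A'=\{\|x\|\ge\delta\}$ with $\delta$ small. Over any disc which misses $0$ we may take $A'=L_0\times[0,R]\times\Delta$ with $R$ large. We use the first kind of disc once and the second kind finitely many times. This proves the claim.

Hence $U$ is exhausted by collars $A_1,A_2,\dots$, each in the interior of the next. Lift the two coordinate vector fields of $D$ to vector fields tangent to $\partial U$ and to the inner boundaries of all the $A_i$. Their flows give a diffeomorphism $U\cong U_0\times D$ which trivializes every $A_i$. The sets $\cX-A_i$ form a fundamental system of neighbourhoods of $T$, so this map extends to a homeomorphism $\cX\cong X_0\times D$.
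\end{proof}

If $L_0$ and $L_t$ are simply connected, the condition says that $X_t$ is contractible. This is the situation in \cite{LR,Pa,NOT} when $d\ge 3$.

\section{The topology of a quotient of the cusp}

Let $\zeta=e^{2\pi i/6}$ and let $G=\langle g\rangle$ be cyclic of order $6$, with subgroup $G_3=\langle g^2\rangle$. For $m\ge0$ and $k\ge1$, let $G$ act on $\C^2\times\C^m\times\C^k\times\C^k$ by
\begin{equation}\label{action}
g(z,w,y,u,u')=(-z,\ \zeta^2w,\ y,\ \zeta u,\ \zeta^{-1}u').
\end{equation}
We give $w$ the weight $1/3$ and the other variables the weight $1/2$. Consider an invariant function
$$f=z^2+w^3+\sum_{i=1}^m y_i^2+\sum_{j=1}^k u_ju_j'+(\text{terms of weight}>1).$$
Let $\Phi$ be its Milnor fibre and let $\Phi'=\Phi\cap\{u=u'=0\}$. The group $G$ acts freely on $\Phi-\Phi'$.

\begin{lem}\label{cusp}
With this notation:
\begin{enumerate}
\item $H_*(\Phi/G,\Phi'/G)=0$, and $\Phi/G$ is simply connected;
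\item $H_{m+2}(\Phi/G_3,\Phi'/G_3)\cong\Z/3$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $\Phi'$ and $\Phi$ are Milnor fibres of $A_2$ singularities, of dimensions $m+1$ and $m+1+2k$. The terms of higher weight do not affect the action on their homology. By the Thom--Sebastiani theorem, the reduced homology of each is
$$\Lambda=\tilde H_0(\{z^2=1\})\otimes\tilde H_0(\{w^3=1\})$$
as a $G$-module. Here we use that $g$ acts on the quadric $\sum u_ju_j'=1$ through a connected group. The eigenvalues of $g$ on $\Lambda\cong\Z^2$ are $\zeta^{\pm1}$, so $\Lambda\cong\Z[g]/(g^2-g+1)$. It follows that $H_q(\Phi,\Phi')$ is $\Lambda$ for $q=m+2$ and for $q=m+1+2k$, and is zero otherwise.

For any subgroup $H\subset G$ we have the Cartan--Leray spectral sequence
$$H_p(H;H_q(\Phi,\Phi'))\Rightarrow H_{p+q}(\Phi/H,\Phi'/H).$$
On $\Lambda$ we have $g(1-g)=1$. Thus $1-g$ acts on $H_*(G;\Lambda)$ both as zero and as an automorphism, and these groups vanish. For $H=G_3$, the lowest term is $\Lambda/(1-g^2)\Lambda\cong\Z/3$.

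Finally, $\Phi$ is simply connected, and $G$ is generated by $g^2$ and $g^3$, which have fixed points on $\Phi$. So $\Phi/G$ is simply connected by \cite{Ar}.
\end{proof}

To obtain isolated singularities, we compactify $\Phi'$ and contract it. Write $d=m+1+2k$ with $m\in\{0,1\}$ and $k\ge1$. When $m=0$, the variable $y$ is to be omitted below.

Let $E$ be the total space of $\O(-6)^{\oplus 2k}$ over $\P^{m+2}$. It has homogeneous coordinates $x,z,w,y$ of degree $1$ and $u_j,u'_j$ of degree $-6$. Let $G$ fix $x$ and act on the other coordinates by \eqref{action}. If an element of $G$ fixes a point of $\P^{m+2}$, it multiplies the coordinates of that point by a sixth root of unity, and this rescaling does not change $u$ or $u'$. Hence $G$ acts freely outside the zero section.

Let $\tilde\cY\subset E\times\C$ be the invariant hypersurface of degree $3$ given by
\begin{equation}\label{eq}
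x(z^2+y^2)+w^3+y^3+x^{15}\sum_{j=1}^ku_ju'_j=tx^3 .
\end{equation}
We put $\cY=\tilde\cY/G$ and $\cX=\Spec H^0(\cY,\O)$. The map $E\to\Spec H^0(E,\O)$ is proper, contracts the zero section and is an isomorphism elsewhere. So $\rho:\cY\to\cX$ is a modification. Its exceptional set is $\cZ=\tilde\cZ/G$, where $\tilde\cZ$ is the family of cubics cut out on the zero section.

\begin{thm}\label{main}
For every $d\ge3$, the family $\cX$ is a good family of rational isolated singularities of dimension $d$, and its nearby fibre is contractible. For small $t\ne0$:
\begin{enumerate}
\item if $d$ is odd, then $\pi_1(L_0)\cong\Z/6$ and $\pi_1(L_t)\cong\Z^2\rtimes\Z/6$;
\item if $d$ is even, then $\pi_1(L_0)\cong\pi_1(L_t)\cong\Z/6$, while $\pi_2(L_0)$ has rank $5$ and $\pi_2(L_t)$ has rank $7$.
\end{enumerate}
In particular, the germs $(X_0,0)$ and $(X_t,0)$ are not homeomorphic.
\end{thm}

\begin{proof}
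In the chart $x=1$, equation \eqref{eq} reads $f=t$ with $f$ as in Lemma \ref{cusp}. Let $o$ be the origin of this chart. It is the only critical point of $f$ with critical value near $0$. Along $x=0$, the derivatives of \eqref{eq} with respect to $x,w,y$ are $z^2+y^2$, $3w^2$, $3y^2$, and they have no common zero. So for small $t$, both $\tilde\cY$ and $\tilde\cZ$ are smooth over $D$ outside $o$. The pair is therefore locally equivariantly trivial there. It follows that $\cX-T$ is smooth over $D$ and that $\rho$ concentrates the family at $o$.

For all $i$ and $j$ we have
\begin{equation}\label{coh}
H^i(E,\O(j))=\bigoplus_{n\ge0}H^i(\P^{m+2},\O(j+6n))\otimes\operatorname{Sym}^n\C^{2k}.
\end{equation}
For $i>0$ and $j\in\{0,-3\}$, the only non-zero summand is $H^2(\P^2,\O(-3))$, which occurs when $m=0$. It is spanned by $1/xzw$, which is not $G$-invariant. Hence $R^i\rho_*\O_\cY=0$ for $i>0$. Each $Y_t$ is a finite quotient of a variety with at most an $A_2$ singularity, so it has rational singularities. By Lemma \ref{base}, $X_t$ is normal and rational.

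By Lemma \ref{local}, $X_t\simeq(\Phi/G)/(\Phi'/G)$. Since $\Phi'$ is connected, this space is simply connected and acyclic by Lemma \ref{cusp}. So it is contractible.

Let $\tilde L_t\subset\tilde W$ be the $G$-coverings induced by $\tilde\cY$. The manifold $\tilde L_t$ is an $S^{4k-1}$-bundle over the smooth cubic $\tilde Z_t$, which is an elliptic curve if $m=0$ and a cubic surface if $m=1$. As $G$ fixes the point $x=w=y=0$ of $\tilde Z_t$, we get $\pi_1(L_t)\cong\pi_1(\tilde Z_t)\rtimes G$.

Since $\Phi'$ has complex codimension at least $2$ in $\Phi$, Lemma \ref{local} shows that $\pi_1(\tilde W)$ is the pushout of
$$\pi_1(\tilde Z_t)\leftarrow\pi_1(\Phi')\to\pi_1(\Phi)=1 .$$
The left arrow is onto. This is clear for $m=1$, and for $m=0$ the surface $\Phi'$ is a once-punctured torus inside the torus $\tilde Z_t$. So $\tilde W$ is simply connected, and $\pi_1(L_0)\cong G$ by \eqref{outer}.

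Let $m=1$. Then $\pi_2(L_t)=H_2(\tilde L_t)=H_2(\tilde Z_t)$ has rank $7$. By Lemma \ref{local}, $H_*(\tilde W,\tilde L_t)=H_*(\Phi,\Phi')$, so we have an exact sequence
$$H_2(\Phi')\to H_2(\tilde Z_t)\to H_2(\tilde W)\to0 .$$
The first map is injective, because the $A_2$ lattice is non-degenerate. Hence $\pi_2(W)=H_2(\tilde W)$ has rank $5$. Since $d\ge4$, this group is $\pi_2(L_0)$ by \eqref{outer}.
\end{proof}

\begin{exam}
For $d=3$, the ring of $X_t$ is the $G$-invariant part of degree zero of
$$\C[x,z,w,u,u']/(xz^2+w^3+x^{15}uu'-tx^3).$$
The group $\pi_1(L_t)$ is the triangle group $\langle a,b\mid a^2,b^3,(ab)^6\rangle$. The degeneration makes $a$ and $b$ commute, and this does not change the homology of the link.
\end{exam}

The same mechanism works with trivial canonical class. We make no attempt to minimize the dimension.

\begin{thm}\label{gor}
There is a good family of Gorenstein isolated singularities of dimension $42$, with contractible nearby fibre, which is not topologically trivial.
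\end{thm}

\begin{proof}
Let $\P^{41}$ have coordinates $x,z,w,y_1,\dots,y_{37},u,u'$. Let $G$ fix $x$ and act on the others by \eqref{action}. Now let $E$ be the total space of $\O(-6)^{\oplus3}$, and let $g$ multiply the fibre coordinates $v_1,v_2,v_3$ by $\zeta,\zeta^{-1},\zeta$. As before, $G$ acts freely outside the zero section. Let $o$ be the origin of the chart $x=1$. Define $\tilde\cY\subset E\times\C$ by the two semi-invariant equations of degree $12$
\begin{align*}
x^5u\,(Q-tx^6)&=a_1v_1+a_2v_2^5+a_3v_3,\\
x^5u'(Q-tx^6)&=a_4v_1^5+a_5v_2+a_6v_3^5 .
\end{align*}
The $a_i$ are general invariant forms on $\P^{41}$, of degree $18$ or $42$ as required, and $Q$ is general among the invariant sextics which are singular at $o$. Put $\tilde\cZ=\tilde\cY\cap\{v=0\}$, $\cY=\tilde\cY/G$ and $\cX=\Spec H^0(\cY,\O)$.

Replace $Q-tx^6$ in the equations by a new invariant coordinate $\theta$ of degree $6$. This gives a scheme $V$, independent of $t$ and $Q$, which is smooth of the expected dimension outside $v=0$ by Bertini's theorem. Choose a Whitney stratification of $V/G$ for which the smooth open set $v\neq0$ is a union of open strata. The fibre $Y_t$ is the section $\theta=Q-tx^6$ of $V/G$. On $v=0$, the linear system spanned by $\theta$ and the admissible sextics has $o$ as its only base point. So $Y_0$ is transversal to all strata at the points of $Z_0-\{o\}$, and $t$ is a stratified submersion on $\cY$ there.

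Near $o$, the equations can be solved for $v_1$ and $v_2$. Thus $\tilde\cY$ is smooth over $D$ at $o$, with relative coordinates $z,w,y,u,u',v_3$. It follows that $\cX-T$ is smooth over $D$ and that the family is concentrated at $o$.

Near the $40$-dimensional set $\tilde Z_t$, the fibre $\tilde Y_t$ is a complete intersection of dimension $42$, smooth outside $\tilde Z_t$. So it is normal. As in \eqref{coh}, the sheaves $\O$, $\O(-12)$ and $\O(-24)$ have no higher cohomology on $E$. The Koszul complex and Lemma \ref{base} show that the contraction $\tilde\rho:\tilde Y_t\to\tilde X_t$ of $\tilde Z_t$ satisfies $R\tilde\rho_*\O=\O$, and that $X_t=\tilde X_t/G$ is normal.

By adjunction, $\omega_{\tilde Y_t}=\O(-42+18+24)$ is trivial, with a generator on which $G$ acts by a character. At $o$, the determinant of $g$ on the relative coordinates is $\zeta^{3+2+1-1+1}=1$, so this character is trivial. By Grothendieck duality, $\tilde X_t$ is Gorenstein and its canonical module has an invariant generator. Since $G$ acts freely outside the singular point, $X_t$ is Gorenstein.

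The invariant monomials of degree at least $2$ and weight at most $1$ are $z^2$, $w^3$, $y_iy_j$ and $uu'$. So after a linear change of coordinates, $f=Q|_{x=1}$ is as in Lemma \ref{cusp}, with $m=37$ and $k=1$. The Milnor fibre $\tilde M$ of $t$ on $(\tilde\cY,o)$ is a ball. It meets $\tilde\cZ$ in $\tilde M'=\Phi\cup\Pi$, where $\Pi$ is the ball $u=u'=v_3=0$ and $\Phi\cap\Pi=\Phi'$. For any subgroup $H\subset G$, the spaces $\tilde M/H$ and $\Pi/H$ are contractible. Hence
$$H_i(\tilde M/H,\tilde M'/H)\cong H_{i-1}(\Phi/H,\Phi'/H).$$

We now apply Lemmas \ref{local} and \ref{cusp}. With $H=G$, we see that $X_t$ is the suspension of an acyclic space, so it is contractible. With $H=G_3$, we see that a double covering of $(W,L_t)$ has non-zero relative homology. By Theorem \ref{crit}, the family is not topologically trivial.
\end{proof}

\section{Smoothable families}

From now on we contract subvarieties by a classical device: we make the normal bundle negative by blowing up an ample divisor of the subvariety. The base $S$ is a Zariski open neighbourhood of $0$ in the affine line, which we shrink when necessary. The lemma also holds, with the same proof, when $S$ is a point.

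\begin{lem}\label{contract}
Let $\cY$ be a variety, projective and flat over $S$, with a very ample line bundle $\cA$. Let $\cC\subsetneq\cY$ be a reduced closed subscheme with ideal $\cJ$, flat over $S$ and with connected fibres. Assume that $\cY$ and $\cC$ are smooth over $S$ at all but finitely many points of $C_0$. For $n\gg0$, let $h$ be a general section of $\cA^n$, and let $\cY'$ be the blow-up of $\cY$ along $\Sigma=\cC\cap\{h=0\}$. Let $\cC'\cong\cC$ be the strict transform of $\cC$, with ideal $\cJ'$. Then:
\begin{enumerate}
\item There is a morphism $\rho:\cY'\to\cX$ to a variety projective over $S$, with $\rho_*\O=\O$, which contracts $\cC'$ to a section $T$ and is an isomorphism elsewhere. The functions $f/h$, for $f\in H^0(\cJ\otimes\cA^n)$, are regular near $T$ and generate $\cJ'$ near $\cC'$.
\item $R^i\rho_*\cJ'=0$ for $i>0$.
\item Suppose that the fibres of $\cC$ are curves. If $\cZ\supset\cC$ is a reduced closed subscheme and $\cI'$ is the ideal of its strict transform, then $R^i\rho_*\cI'=0$ for $i>0$.
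\end{enumerate}
\end{lem}

\begin{proof}
By Bertini's theorem, $\Sigma$ is smooth over $S$ and misses the finitely many bad points. Along $\Sigma$, the function $h$ and local generators $\eta_i$ of $\cJ$ are part of a system of relative coordinates. On the blow-up, $\cJ'$ is generated by the coordinates $\eta_i/h$.

(1) Take $n$ so that $\cJ\otimes\cA^{n-1}$ is generated by global sections. Let $f_1,\dots,f_l$ be the products of such generators with the homogeneous coordinates of $\cY$. Then $[h:f_1:\dots:f_l]$ is a morphism $\cY'\to\P^l\times S$, and the preimage of $[1:0:\dots:0]\times S$ is $\cC'$. Outside $\cC'$, the ratios of the $f_j$ recover the map to $\cY$. Since $\cY'$ is closed in $\cY\times\P^l$, the morphism is an embedding there. We take its Stein factorization. The image of $\cC'$ is a section, because $H^0(\cC,\O)=H^0(S,\O)$.

(2) Division by $h^k$ identifies $(\cJ^k/\cJ^{k+1})\otimes\cA^{kn}$ with $\cJ'^k/\cJ'^{k+1}$. The module $\bigoplus_k\cJ^k/\cJ^{k+1}$ is finitely generated over the symmetric algebra of a sum of copies of some $\cA^{-n_0}$. A finite bigraded free resolution gives an integer $n_1$ such that
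$$H^i\bigl((\cJ^k/\cJ^{k+1})\otimes\cA^j\bigr)=0\quad\text{for } i>0,\ j\ge kn_0+n_1 .$$
So for $n\ge n_0+n_1$ and all $k\ge1$, the sheaf $\cJ'^k/\cJ'^{k+1}$ has no higher cohomology. The theorem on formal functions gives the claim.

(3) Let $\cI\subset\cJ$ be the ideal of $\cZ$. For $k\ge0$, division by $h^{k+1}$ defines a map
$$(\cI\cJ^k/\cI\cJ^{k+1})\otimes\cA^{(k+1)n}\to\cI'\cJ'^k/\cI'\cJ'^{k+1}.$$
As in (2), the source has no higher cohomology for $n$ large, uniformly in $k$. The kernel and the cokernel are supported on $\Sigma$, which is finite over $S$. So the target has no higher cohomology, and we conclude in the same way.
\end{proof}

A connected union of coordinate planes is singular along lines, so we contract it \emph{in two steps}. We first apply the lemma to the union of its coordinate lines. The image of the planes is then smooth outside one point, and we apply the lemma to this image.

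\begin{thm}\label{smooth}
Let $K$ be a finite acyclic simplicial complex of dimension $2$. For every sufficiently large $d$, there is a good family of rational isolated singularities of dimension $d$, with a simultaneous smoothing, such that for small $t\ne0$:
\begin{enumerate}
\item $X_t$ is contractible, so that $F_t\subset F_0$ induces an isomorphism in integral homology;
\item $L_0$ and $F_0$ are simply connected, whereas $\pi_1(L_t)\cong\pi_1(F_t)\cong\pi_1(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $a$ and $b$ lie in different components of the link of a vertex $v$. We add a new vertex $c$ and the triangles $avc$ and $cvb$. This joins the two components, disconnects no link and preserves the homotopy type. So we may assume that all vertex links are connected. Then $K$ is pure, and its Stanley--Reisner ring $\C[K]$ is Cohen--Macaulay by Reisner's criterion \cite[5.3.9]{BH}.

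\emph{Step 1: the planes.} Let $1,\dots,\nu$ be the vertices of $K$, and let $q\ge3$. Give $\P^{\nu+q}$ the coordinates $x_0,\dots,x_\nu,\xi_1,\dots,\xi_q$, and put
$$\cY=\{x_1+\dots+x_\nu=tx_0\}\subset\P^{\nu+q}\times S.$$
For a simplex $\sigma$, let $\Pi_\sigma\subset\cY$ be given by $\xi=0$ and $x_i=0$ for all vertices $i\notin\sigma$. Its fibres are projective spaces of dimension $\dim\sigma$. We have $\Pi_\sigma\cap\Pi_{\sigma'}=\Pi_{\sigma\cap\sigma'}$, where $\Pi_\emptyset$ is the single point $o=[1:0:\dots:0]$ of $Y_0$. Let $\cZ$ be the union of the $\Pi_\sigma$.

At a point of $Z_0-\{o\}$, two of $x_1,\dots,x_\nu$ are non-zero. We set one equal to $1$ and eliminate the other. Then $\cZ$ becomes a union of coordinate subspaces which does not depend on $t$. So $(\cY,\cZ)$ is locally trivial at these points.

The ring $\C[K][x_0,t]/(\sum_{i\ge1} x_i-tx_0)$ is Cohen--Macaulay, generically reduced and flat over $\C[t]$. So it defines the reduced scheme $\cZ$, and each $Z_t$ has a three-dimensional Cohen--Macaulay homogeneous coordinate ring. Thus $H^0(Z_t,\O)=\C$ and $H^1(Z_t,\O)=0$. For $t\ne0$, inclusion-exclusion gives $\chi(\O_{Z_t})=\chi(K)=1$, and by flatness this holds for all $t$. Therefore $H^i(\cZ,\O)=0$ for $i>0$.

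\emph{Step 2: the contraction.} We contract $\cZ$ in two steps, with sections $h_1$ and $h_2$. The second centre misses the section produced by the first step. So we obtain a modification $\rho:\cY''\to\cX''$, where $\cY''$ results from $\cY$ by two blow-ups whose centres are smooth over $S$ and miss $o$. Its exceptional set is the strict transform $\cZ''$ of $\cZ$. The pair $(\cY'',\cZ'')$ is still locally trivial along $Z''_0-\{o\}$.

The fibre $Z''_t$ is the blow-up of $Z_t$ at finitely many general points of its lines. Near such a point, $\O_\cZ$ is the kernel of a surjection from the sum of the structure sheaves of the planes to a sum of copies of the structure sheaf of their common line. The same description holds for $\O_{\cZ''}$ with the strict transforms. Hence $H^i(\cZ'',\O)=H^i(\cZ,\O)=0$ for $i>0$.

Apply Lemma \ref{contract}(3) to the first step and Lemma \ref{contract}(2) to the second. The Leray spectral sequence shows that the ideal of $\cZ''$ has no higher direct images under $\rho$. Therefore $R^i\rho_*\O_{\cY''}=0$ for $i>0$.

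\emph{Step 3: the smoothing.} Consider the functions $f/h_2$ of the second step. At each point of $Z_0''$, their differentials on $Y_0''$ span a space of dimension at least $3$. Indeed, outside the lines they generate the ideal of a submanifold of codimension at least $3$. Along the lines, the ideal which they generate contains the functions $\xi_ix_j^{n-1}/h_1$ of the first step. If $x_j\ne0$, these have independent differentials for $i=1,2,3$.

Since $\dim Z_0''=2$, a general linear combination $\tau$ of the $f/h_2$ makes $(\tau,t):\cY''\to\C^2$ a submersion along $Z_0''$. Let $\cX=\{\tau=0\}\subset\cX''$. By Lemma \ref{base}, applied to $\tau$ and then to $t$, it is a good family of rational singularities of dimension $d=\nu+q-2$, and $\cX''$ is a simultaneous smoothing. The modification $\{\tau=0\}\subset\cY''$ is smooth over $D$ and has exceptional set $\cZ''$. It concentrates the family at $o$, since a Whitney stratification of $\cZ''$ together with the open stratum is a Whitney stratification of this manifold.

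\emph{Step 4: the topology.} In the notation of Lemma \ref{local}, $M$ is a ball. The set $M'$ is covered by the convex sets $M\cap\Pi_\sigma$, which intersect in the same pattern as the simplices of $K$. By the nerve theorem, $M'\simeq K$. So $X_t$ has the homotopy type of the suspension of $K$, and it is contractible.

By Ehresmann's theorem, $F_t$ is diffeomorphic to a regular neighbourhood of $Z_t''$ in the resolution of $(X_t,0)$. As $Z_t''$ has complex codimension at least $2$ there, we get $\pi_1(L_t)\cong\pi_1(F_t)\cong\pi_1(Z''_t)$ for every $t$. The components of $Z''_t$ and their non-empty intersections are simply connected, so $\pi_1(Z_t'')$ is the fundamental group of their nerve. For $t\ne0$ the nerve is homotopy equivalent to $K$. For $t=0$ it is a simplex, because every component contains $o$.
\end{proof}

\begin{exam}
Higman's group $\langle a_i,\ i\in\Z/4\mid a_ia_{i+1}a_i^{-1}=a_{i+1}^2\rangle$ is infinite and has no non-trivial finite quotient \cite{Hi}. Hence it has no non-trivial linear representation of finite dimension. Its presentation complex is acyclic. In the resulting family, all finite coverings of $L_t$ and $W$ are trivial, and so are all local systems of finite-dimensional vector spaces. Thus $L_t\subset W$ is a homology equivalence with any such coefficients, and yet the topological type changes. In particular, the connectivity hypothesis of \cite{NOT} cannot simply be dropped in an extension of their theorem to all smoothable singularities.
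\end{exam}

\section{Undecidability of topological triviality}

We will join the family of Theorem \ref{main} to a fixed singularity by a rational curve, and then contract the curve. This identifies a generator of $G$ with a chosen element $c$ of a finitely presented group. The obstruction of Lemma \ref{cusp}(2) will survive when $c\ne1$.

A smooth curve through an isolated singular point meets the link in a circle, which we call its \emph{knot}. Since $d\ge3$, removing a knot does not change the fundamental group of the link.

\begin{lem}\label{group}
Let $\Gamma$ be a finitely presented group, let $c\in\Gamma$ satisfy $c^2=1$, and let $d\ge3$. There are a normal projective variety $P$ of dimension $d$, a curve $C\cong\P^1$ in $P$ and a point $p\in C$ such that:
\begin{enumerate}
\item $P$ is smooth in a neighbourhood of $C$, except possibly at $p$;
\item the link of $(P,p)$ has fundamental group $\Gamma$, and the knot of $C$ represents $c$.
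\end{enumerate}
\end{lem}

\begin{proof}
For a connected space with an involution $\iota$, the \emph{orbifold group} is the group of all lifts of $1$ and $\iota$ to the universal covering.

Take a graph of groups with fundamental group $\Z/2*\Z/2*(\text{free group})$, where the free group is on the generators of $\Gamma$. Map this group onto $\Gamma\times\{\pm1\}$, sending the two involutions to $(c,-1)$ and $(1,-1)$. Attach finitely many $2$-cells to kill the kernel, pass to the double covering defined by the second factor, and triangulate it equivariantly. We obtain a finite simplicial complex $K$ of dimension $2$ with an involution $\iota$, whose orbifold group is $\Gamma\times\{\pm1\}$. The only fixed points are two vertices $v_1,v_2$, and their stabilizers are generated by $(c,-1)$ and $(1,-1)$.

Consider the projective space with coordinates $x_v$, for the vertices $v$ of $K$, and $\xi_1,\dots,\xi_{d+1}$. Let $\iota$ permute the $x_v$ and change the sign of the $\xi_i$. Its fixed locus consists of the two projectivized eigenspaces $\P_+$ and $\P_-$, and $\P_+$ has codimension greater than $d$. Let $Z$ be the union of the coordinate subspaces spanned by the simplices of $K$. A fixed point of $Z$ has invariant support, so it is $v_1$ or $v_2$. The real non-negative points of $Z$ form a copy of $K$, and $\pi_1(K)\cong\pi_1(Z)$ by the nerve theorem. For $i=1,2$, let $C_i$ be the line with coordinates $x_{v_i},\xi_i$.

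We contract $Z$ in two steps to a point $p$. We do this equivariantly, which is possible because invariant sections of even degree have no base points. Then we blow up $\P_-$, and we call the result $\tilde P$. It is smooth outside $p$. The strict transform of $Z$ has codimension at least $2$ and the same fundamental group as $Z$. So the link of $(\tilde P,p)$ has orbifold group $\Gamma\times\{\pm1\}$.

In the first step, the function $\xi_ix_{v_i}^{n-1}/h_1$ is a local parameter on $C_i$, and it vanishes on $Z$ and on the other line. So $C_1\cup C_2$ becomes a nodal curve which meets the image of $Z$ in the reduced node. By Lemma \ref{contract}(1), the second step embeds this curve. Its quotient $\bar C_1\cup\bar C_2\subset\tilde P/\iota$ is again a pair of smooth rational curves meeting in a node at $p$. At the other fixed point of $C_i$ the involution is a reflection, so $\tilde P/\iota$ is smooth along $\bar C_i-\{p\}$.

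Now cut $\tilde P/\iota$ down to dimension $d$ by general hypersurfaces of large degree which contain $\bar C_1\cup\bar C_2$. Their differentials are dependent only in codimension $d>1$ on these curves, so the sections are smooth along $\bar C_i-\{p\}$. By Bertini's theorem, the successive sections of $\tilde P$ have isolated singularities at $p$. By the local Lefschetz theorem \cite{Ha}, their links have the same fundamental group, since $d\ge3$. Near $p$, the last section meets the image of $\P_+$ only at $p$, so $\iota$ acts freely on its link.

Let $P_1$ be the normalization of the component through $p$ of the last section of $\tilde P/\iota$. Its link at $p$ has fundamental group $\Gamma\times\{\pm1\}$. The knot of $\bar C_i$ lifts to a small half circle around $v_i$ in $C_i$, so it represents the stabilizer of $v_i$.

Finally, we apply Lemma \ref{contract} to $\bar C_2\subset P_1$, and we call the result $P$. On the link, this replaces a neighbourhood of the knot of $\bar C_2$ by $D^2\times S^{2d-3}$. So it kills $(1,-1)$, and the group becomes $\Gamma$. The curve $\bar C_1$ meets $\bar C_2$ in a reduced point, so it embeds in $P$. Its image is $C$.
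\end{proof}

\begin{lem}\label{line}
The family $\cX$ of Theorem \ref{main} is open in a quasi-projective family $\bar\cX$ which contains $\P^1\times S$ as a closed subvariety, in such a way that:
\begin{enumerate}
\item $T=\{0\}\times S$, and $\bar\cX$ is smooth over $S$ at the other points of $\P^1\times S$;
\item for every small $t$, the knot $\gamma$ of $\P^1\times\{t\}$ maps to a generator of $G$ and generates $\pi_1(L_t)$ as a normal subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
Every $\tilde Y_t$ contains the line on which all coordinates but $z$ and $u_1$ vanish. The function $s=(z^6u_1)^6$ on $\cX$ identifies the image of this line with $\C$. Where $s\ne0$ we set $z=1$. Then $E/G$ has the coordinates
$$s=u_1^6,\quad \hat x=xu_1^3,\quad\hat y=yu_1^3,\quad\hat w=wu_1,\quad\hat u_j=u_ju_1^5\ (j\ge2),\quad\hat u_j'=u'_ju_1,$$
and \eqref{eq} becomes
$$\hat x+\hat w^3+s^{-1}(\hat x\hat y^2+\hat y^3-t\hat x^3)+s^{-7}\hat x^{15}\Bigl(\hat u_1'+s^{-1}\sum_{j\ge2}\hat u_j\hat u_j'\Bigr)=0 .$$
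This hypersurface extends across $s^{-1}=0$, and it is smooth over $S$ along the $s^{-1}$-axis. We glue it to $\cX$. The result $\bar\cX$ is affine over $\P^1\times S$, so it is quasi-projective. This proves (1).

The knot lifts to an arc from $u_1$ to $\zeta u_1$, so it maps to a generator of $G$. Hence the quotient of $\pi_1(L_t)$ by the normal closure of $\gamma$ is a quotient of the abelian group $\pi_1(\tilde L_t)$. But $H_1(L_t)\cong H_1(W)\cong G$ is generated by $\gamma$. So this quotient is trivial.
\end{proof}

\begin{thm}\label{join}
Let $\Gamma$, $c$ and $d$ be as in Lemma \ref{group}. There is a good family of normal isolated singularities of dimension $d$, with contractible nearby fibre, which is topologically trivial if $\Gamma=1$ and is not topologically trivial if $c\ne1$. Equations for it over $\Q$ can be computed from a presentation of $\Gamma$ and a word for $c$.
\end{thm}

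\begin{proof}
Identify the curve $C\subset P$ with the line $\P^1$ of Lemma \ref{line}, so that $p$ corresponds to $\infty$. Let $\cC\cong\P^1\times S$ be the graph of this identification in $\bar\cX\times P$. Let $\cY$ be the intersection of $d$ general hypersurfaces of large degree which contain $\cC$. We describe $\cY$ along $C_0$.

At the point $o=0$ of $C_0$, the factor $P$ is smooth, with coordinates $\eta_1,\dots,\eta_d$. The ideal of $\cC$ contains functions $\eta_i-\varphi_i$, with $\varphi_i$ defined on $\cX$. So $d$ general elements of this ideal have invertible Jacobian with respect to $\eta$, and $\cY\to\cX$ is a local isomorphism at $o$. In the same way, $(\cY,\cC)\to(P,C)\times S$ is a local isomorphism at $\infty$. At the other points the conormal bundle of $\cC$ has rank $2d-1$, and $d$ general sections are dependent only in codimension $d>1$. So $\cY$ is smooth over $S$ there.

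Apply Lemma \ref{contract} to $\cC$, inside a projective closure of the component of $\cY$ which contains it. Since $H^1(\P^1,\O)=0$, Lemmas \ref{contract}(2) and \ref{base} show that the result $\cX^*$ has normal fibres. It is a good family, concentrated at $o$. We denote its links and its cobordism by $L_t^*$ and $W^*$.

In the notation of Lemma \ref{local}, $M$ is the nearby fibre $X_t$ of Theorem \ref{main}, and $M'$ is a disc through its singular point. So the nearby fibre of $\cX^*$ is contractible. For every $t$, the link $L_t^*$ is obtained from $L_t$ and the link of $(P,p)$ by removing neighbourhoods of the two knots and gluing along $S^1\times S^{2d-3}$. Hence
\begin{equation}\label{push}
\pi_1(L_t^*)=\bigl(\pi_1(L_t)*\Gamma\bigr)/(\gamma=c).
\end{equation}

Suppose that $\Gamma=1$. By Lemma \ref{line}(2), both $L_t^*$ and $L_0^*$ are simply connected, and so is $W^*$ by \eqref{outer}. Since $H_*(W^*,L_t^*)=0$, the inclusion $L_t^*\subset W^*$ is a homotopy equivalence. By Theorem \ref{crit}, the family is topologically trivial.

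Suppose that $c\ne1$, and identify $G/G_3$ with $\langle c\rangle\subset\Gamma$. The $G$-covering of $X_t-\{0\}$ then gives homomorphisms from $\pi_1(L_t)$ and $\pi_1(M^\circ)$ onto $\langle c\rangle$. By \eqref{push}, the first extends to a homomorphism $\pi_1(L_t^*)\to\Gamma$ which is the identity on $\Gamma$. The two agree on $\pi_1(N^\circ)$. By Lemma \ref{local}, they define a $\Gamma$-covering of $(W^*,L_t^*)$.

By excision, the relative homology of this covering is a direct sum of copies of the relative homology of the double covering of $(M^\circ,N^\circ)$. Let $X_t^{(2)}$ be the corresponding double covering of $X_t$, branched at the singular point. The preimage of $M'$ in it is again a disc. So each summand is
$$\tilde H_*(X_t^{(2)})\cong H_*(\tilde W/G_3,\tilde L_t/G_3)\cong H_*(\Phi/G_3,\Phi'/G_3),$$
which is non-zero by Lemma \ref{cusp}(2). By Theorem \ref{crit}, the family is not topologically trivial.

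It remains to see that the construction is effective. The family $\bar\cX$ is defined over $\Q$, since the $G$-invariants are spanned by monomials. The complex $K$ of Lemma \ref{group} is computed from the presentation. All later operations are blow-ups, images, finite quotients, hypersurface sections, normalizations and Stein factorizations, and these can be carried out with Gröbner bases. Each choice is that of a large integer and of a point in a non-empty Zariski open subset of an affine space over $\Q$. The properties required of a choice are that certain sections generate a sheaf, that certain schemes or maps are smooth of the expected dimension, or that a higher direct image vanishes. They can all be tested. So at each stage we enumerate the rational choices until one passes the test.
\end{proof}

\begin{cor}\label{undec}
Fix $d\ge3$. No algorithm decides, from equations over $\Q$, whether a good family of normal isolated singularities of dimension $d$ with contractible nearby fibre is topologically trivial.
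\end{cor}

\begin{proof}
Let $H$ be a finitely presented group with unsolvable word problem. After a free product with $\Z/2$, it contains an element $c$ of order $2$. To a word $\omega$ in the generators of $H$, the Adian--Rabin construction \cite{Ra} associates effectively a finitely presented group $\Gamma_\omega$ and a homomorphism $H\to\Gamma_\omega$. If $\omega=1$ in $H$, then $\Gamma_\omega=1$. Otherwise the homomorphism is injective. So the family which Theorem \ref{join} attaches to $\Gamma_\omega$ and the image of $c$ is topologically trivial if and only if $\omega=1$.
\end{proof}

\begin{rem}
Consider any finite list of invariants which can be computed from the equations of a singularity, and whose values on $(X_t,0)$ for small $t\ne0$ are computed on the generic fibre. Their constancy in a family over $\Q$ is decidable. By Corollary \ref{undec}, it cannot be equivalent to topological triviality. The same applies to any computable condition on the total space. This is in contrast with Whitney equisingularity, which is controlled by the polar multiplicities of the total space \cite{Te}.
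\end{rem}

The families of Theorems \ref{main} and \ref{join} exist in every dimension $d\ge3$, while those of Theorems \ref{gor} and \ref{smooth} need large dimension. We do not know whether there is a Gorenstein or a smoothable counterexample in dimension three.

\end{document}
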